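\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\step}[1]{\subsubsection*{$\bullet$ #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\vF}{\mathsf{v}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Gt}{\mathscr{G}_{\mathrm{tot}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ups}{\upsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
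\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the edge asymptotics for the\\[1mm]
response function integrals of the massless XXZ chain}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kozlowski's description of the threshold singularities of the dynamic response functions of the XXZ chain rests on a theorem giving the small-parameter behaviour of a multi-dimensional $\beta$-like integral. This work gives a short proof of that theorem. The small parameter is treated as one more integration variable. The Fourier transform of the singular part is then, up to a remainder controlled by scaling, the product of two Gamma integrals and a Gaussian one. The exponent, the amplitudes on both sides of the threshold and the error term follow in all velocity regimes at once. In two borderline situations the original statement has to be amended, as two examples show.
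\end{abstract}

\tableofcontents

\section{An outline of the problem and main results}

\subsection{The XXZ chain}

Scattering experiments on a spin chain measure its dynamic response functions, that is, the Fourier transforms in space and time of its two-point functions. For the Hamiltonian
\[
\mathsf H=J\sum_{a=1}^{L}\big(\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}+\Delta\,\sigma^z_a\sigma^z_{a+1}\big)-\frac h2\sum_{a=1}^L\sigma_a^z
\]
in its massless regime, they are expected to have power-law singularities along certain curves of the momentum-frequency plane. Under hypotheses which play no role here, Kozlowski \cite{K18} expanded them into a series of integrals over the momenta of holes, particles and bound states. In \cite{K} he determined the singularities of each of these integrals. The main result of that work, \cite[Theorem 1.3]{K}, describes such an integral $\II(x)$ when the distance $x$ from the frequency to a threshold tends to zero.

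\subsection{The achievement of this work}

The proof in \cite{K} works at fixed $x$. It rectifies two nearly tangent hypersurfaces by means of the Malgrange preparation theorem, locates the roots of two polynomials, and treats two velocity regimes separately through iterated $\beta$-integrals. The outcome is matched with a non-compact model integral, which is itself analysed by contour deformations. This takes up Appendices E, F and G of \cite{K}.

None of these steps is needed if $x$ is counted among the variables. In the enlarged space the two hypersurfaces are transverse, so that their equations can serve as coordinates $s_\pm$. The ordinary Morse lemma supplies further coordinates $\xi$ in which
\[
x=\alpha_+s_++\alpha_-s_-+\tfrac12Q(\xi),
\]
with $Q$ a quadratic form. The kernel $\ee^{-\ii\la x}$ therefore factorises, and the leading part of the Fourier transform of $\II$ is explicit. The signs of $\alpha_\pm$ and the signature of $Q$ only affect its phase. Beyond basic calculus and Fourier inversion, I use only the Morse lemma and the Gaudin--Mehta integral. No result of \cite{K} is assumed.

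\subsection{The principal theorem}

Throughout, $\N=\{0,1,\dots\}$, $\Xi$ is the indicator function of $(0,\infty)$, and $G(2+n)=\prod_{j=1}^nj!$. A smooth function on a closed box is the restriction of a smooth function on the whole space.

Fix $\vF>0$ and $(\PP_0,\EE_0)\in\R^2$. For each $r=1,\dots,\ell$ fix an integer $n_r\geq1$, a sign $\zeta_r$, a compact interval $\mathscr I_r$ and a smooth real function $\uu_r$ on $\mathscr I_r$. Set $N=\sum_rn_r$ and $K=\prod_r\mathscr I_r^{n_r}$. A point $p\in K$ consists of blocks $p^{(r)}\in\R^{n_r}$. Define
\[
P(p)=\sum_{r,a}\zeta_r\,p^{(r)}_a,\qquad E(p)=\sum_{r,a}\zeta_r\,\uu_r\big(p^{(r)}_a\big),\qquad
V(p)=\prod_r\prod_{a<b}\big(p^{(r)}_a-p^{(r)}_b\big)^2,
\]
\[
z_\pm(p)=\EE_0-E(p)\pm\vF\big(\PP_0-P(p)\big).
\]
The following is assumed.
\begin{itemize}
\item The velocity $\uu_r'$ is strictly monotone, and differs from $\pm\vF$ in the interior of $\mathscr I_r$.
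\item One has $\uu_1'(\mathscr I_1)\subset\uu_r'(\mathscr I_r)$. Thus $\uu_r'(t_r(k))=\uu_1'(k)$ defines a continuous, strictly monotone map $t_r:\mathscr I_1\to\mathscr I_r$. Let $\mathbf t(k)\in K$ be the point with coordinates $p^{(r)}_a=t_r(k)$, and put $\PP=P\circ\mathbf t$, $\EE=E\circ\mathbf t$.
\item The function $\PP$ is strictly monotone.
\end{itemize}
Finally, let $\tau\in(0,1)$ and let the exponents $\Delta_\pm\geq0$ be squares of smooth real functions on $K$.

\begin{defin}\label{def:class}
A function $\GG$ on $K\times(0,\infty)^2$ is in the smooth class if
\begin{multline}\label{eq:class}
\GG(p,y_+,y_-)=\Delta_+(p)\Delta_-(p)\,\GG^{(1)}(p)+\Delta_-(p)\,\GG^{(2)}(p,y_+)\,y_+^{1-\tau}\\
+\Delta_+(p)\,\GG^{(3)}(p,y_-)\,y_-^{1-\tau}+\GG^{(4)}(p,y_+,y_-)\,(y_+y_-)^{1-\tau},
\end{multline}
where the $\GG^{(j)}$ are smooth and stay bounded, for bounded $y_\pm$, under any product of $p$-derivatives and operators $y_\pm\partial_{y_\pm}$. If $N\geq2$, they are also required to vanish to infinite order for $p\in\partial K$.
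\end{defin}

These bounds are conditions Hi)--Hii) of \cite[Definition 1.1]{K}, rewritten with the Leibniz rule. For such a $\GG$, the integral of interest is
\begin{equation}\label{eq:I}
\II(x)=\int_K\Gt(x,p)\,\dd p,\qquad
\Gt=\GG(p,y_+,y_-)\,V(p)\prod_{\ups=\pm}\Xi(y_\ups)\,y_\ups^{\Delta_\ups(p)-1},\qquad y_\pm=x+z_\pm(p).
\end{equation}

The exponents are called positive in \cite[Theorem 1.3]{K}, but its proof allows them to vanish. To cover both readings, call $x$ \emph{admissible} if, for each $S\subset\{+,-\}$ with $1\leq|S|\leq N$, the set
\[
\big\{p\in K\;:\;y_\ups=\Delta_\ups=0\ \text{ for }\ups\in S,\quad y_\ups>0\ \text{ for }\ups\notin S\big\}
\]
has zero $(N-|S|)$-dimensional Hausdorff measure. \emph{If $\Delta_\pm>0$, every $x$ is admissible.}

\begin{theorem}\label{thm:main}
{\bf a) The regular case.} Suppose that $(\PP_0,\EE_0)\neq(\PP(k),\EE(k))$ for all $k\in\mathscr I_1$, and that $z_\pm(\mathbf t(k))\neq0$ for $k\in\partial\mathscr I_1$. Then $\Gt(x,\cdot)\in L^1(K)$ for all small $x$, and there is a smooth function which agrees with $\II$ at all small admissible $x$.

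\medskip\noindent
{\bf b) The singular case.} Suppose that $(\PP_0,\EE_0)=(\PP(k_0),\EE(k_0))$ with $k_0$ interior to $\mathscr I_1$. Put $p^0=\mathbf t(k_0)$ and
\[
\delta_\pm=\Delta_\pm(p^0),\qquad \vth=\frac12\sum_rn_r^2-\frac32+\delta_++\delta_-,
\]
\[
\alpha_\pm=\frac{\vF\mp\uu_1'(k_0)}{2\vF},\qquad h_r=\zeta_r\,\uu_r''(t_r(k_0)),\qquad \sigma=\frac{\PP'(k_0)}{\uu_1''(k_0)}.
\]
Assume that $\delta_\pm>0$, that $\vth\notin\N$, and that the $h_r$ and $\sigma$ are non-zero. Then $\Gt(x,\cdot)\in L^1(K)$ for all small $x\neq0$. There is a smooth function $\mathfrak r$ such that, as $x\to0$ through admissible values,
\begin{equation}\label{eq:main}
\II(x)=\mathcal C\,\Gamma(-\vth)\,|x|^{\vth}\Big\{\Xi(x)\frac{\sin\pi\nu_+}{\pi}+\Xi(-x)\frac{\sin\pi\nu_-}{\pi}\Big\}+\mathfrak r(x)+\OO\big(|x|^{\vth+1-\tau}\big).
\end{equation}
If $\vth+1-\tau\in\N$, the error term carries an additional factor $\ln(1/|x|)$. The constants are
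\begin{align}
\mathcal C&=\frac{\delta_+\delta_-\,\GG^{(1)}(p^0)}{2\vF}\cdot\prod_{\ups=\pm}\frac{\Gamma(\delta_\ups)}{|\alpha_\ups|^{\delta_\ups}}\cdot\frac{(2\pi)^{(N-1)/2}}{|\sigma|^{1/2}}\cdot\prod_{r=1}^\ell\frac{G(2+n_r)}{|h_r|^{n_r^2/2}},\label{eq:C}\\
\nu_\pm&=\frac12\sum_{r\,:\,\pm h_r>0}n_r^2\;-\;\frac12\,\Xi(\pm\sigma)\;+\sum_{\ups\,:\,\pm\alpha_\ups>0}\delta_\ups.\label{eq:nu}
\end{align}
\end{theorem}

These are the constants of \cite[Theorem 1.3]{K}, where the signs are denoted $\varepsilon_r=-\sgn h_r$ and $\mathfrak s=-\sgn\sigma$. The non-vanishing of $h_r$ and $\sigma$ is part of the general assumptions of \cite[Section E.1]{K}, and the formula has no meaning without it.

The statement departs from that of \cite{K} in two places: the logarithm when $\vth+1-\tau$ is an integer, and admissibility when an exponent has zeroes. Appendix \ref{app:ex} shows that the theorem is false if either is omitted. Admissibility does become unnecessary if $\II$ is defined by replacing $\Delta_\pm$ with $\Delta_\pm+\eta$ in \eqref{eq:class}--\eqref{eq:I} and letting $\eta\to0^+$; see the end of Section \ref{sec:reg}.

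\subsection{Outline of the paper}

Section \ref{sec:proof} proves Theorem \ref{thm:main} with the help of three lemmata, which are established in Section \ref{sec:lem}. Section \ref{sec:1D} obtains the one-dimensional companion theorem of \cite{K} from the same argument. Appendix \ref{app:aux} states the two classical results that are used, and Appendix \ref{app:ex} contains the two examples.

\subsection{Some history of the problem and of the method}

\subsubsection{Edge singularities}

Edge exponents were predicted by the non-linear Luttinger liquid theory, reviewed in \cite{ISG}; see \cite{PWA} for the XXZ chain. Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST} recovered the one-particle and one-hole thresholds of the Bose gas from form factor sums, by way of Euler $\beta$-integrals. The general theorem is Kozlowski's, and I know of no proof of it other than \cite{K}. Three ingredients are retained from that proof: the translation of variables at regular points \cite[Lemma F.1]{K}, the use of the Morse lemma, and the Gaudin--Mehta integral, which is applied there to a Fourier representation of the model integral. Related Gaussian saddle points govern the large-time asymptotics in \cite{K19}.

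\subsubsection{Singularities of integrals}

The normal form used here is a real version of the simple pinch of Landau \cite{La}, Leray \cite{Le} and Pham \cite{Ph}, whose theory deals with analytic data and constant exponents. Reading a singularity off the decay of a Fourier transform is classical \cite{Li}, as is stationary phase with an algebraic singularity at an endpoint \cite{Er}. Lemma \ref{lem:osc} adapts the usual cut-off and integration by parts argument \cite[Chapter VIII]{St}, and the bounds denoted $\OO^*$ below are the conormal estimates of Melrose's calculus, see \cite{Gr}. The contribution of this work is to show that these standard devices suffice, variable exponents included.

\section{Asymptotics of the multi-dimensional $\beta$-like integral}\label{sec:proof}

For a smooth function $\chi(x,p)$, write $\II_\chi(x)=\int_K\chi\,\Gt\,\dd p$. Given $(x,p)\in\R\times K$, let $S=\{\ups:y_\ups=0\}$. Call this point \emph{regular} if the differentials $\dd z_\ups(p)$, $\ups\in S$, are linearly independent; when $N=1$ and $p\in\partial K$, require $S=\emptyset$. Lemma \ref{lem:reg} shows that regular points give smooth contributions to $\II$.

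\subsection{The regular case}

One has
\[
\dd z_\ups=-\sum_{r,a}\zeta_r\Big(\uu_r'\big(p_a^{(r)}\big)+\ups\vF\Big)\,\dd p_a^{(r)}.
\]
Thus $\dd z_+$ and $\dd z_-$ are dependent only if all the velocities $\uu_r'(p_a^{(r)})$ coincide, and $\dd z_\ups=0$ only if they all equal $-\ups\vF$. Hence a point which is not regular has the form $(x,\mathbf t(k))$, where
\begin{itemize}
\item[{\bf i)}] either $k\in\partial\mathscr I_1$ and $x+z_\ups(\mathbf t(k))=0$ for some $\ups$,
\item[{\bf ii)}] or $y_+=y_-=0$, that is, $(\PP(k),\EE(k))=(\PP_0,\EE_0+x)$.
\end{itemize}
The hypotheses of a) exclude both possibilities at $x=0$. Lemma \ref{lem:reg} with $\chi=1$ proves a).

\subsection{The singular case}

\step{Localisation}

Since the $t_r$ are continuous and monotone, $\dd\EE=\uu_1'\,\dd\PP$ as Stieltjes measures. The function $\uu_1'+\ups\vF$ has a constant sign inside $\mathscr I_1$ and $\PP$ is strictly monotone, so
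\[
z_\ups(\mathbf t(k))=-\int_{k_0}^k(\uu_1'+\ups\vF)\,\dd\PP\neq0\qquad\text{for }k\neq k_0.
\]
This excludes i) for small $x$, while ii) forces $k=k_0$ and $x=0$. So, for small $x$, the only point which is not regular is $(0,p^0)$. Note that $p^0$ is interior to $K$.

Let $\chi$ equal $1$ near $(0,p^0)$ and have a small compact support, on which $\Delta_\pm>0$. By Lemma \ref{lem:reg}, $\Gt(x,\cdot)$ is integrable for small $x\neq0$, the part $\II_{1-\chi}$ can be absorbed into $\mathfrak r$, and $\II_\chi$ is smooth on $\R\setminus\{0\}$. It remains to expand $\II_\chi$.

\step{The normal form}

Let $H=\ker P\subset\R^N$. Pick a vector $e$ which is constant on each block and has $P(e)=1$, and write
\[
p=p^0+\beta e+w,\qquad \beta\in\R,\quad w\in H.
\]
Then $V(p)=V(w)$. Normalise the Lebesgue measure on $H$ by $\dd p=\dd\beta\,\dd w$; this does not depend on $e$. (For $N=1$, $H$ is a point of mass one.) The variables $(y_+,y_-,w)$ are coordinates on the $(x,p)$-space, since
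\[
\beta=\frac{y_--y_+}{2\vF},\qquad x=X(y,w):=\frac{y_++y_-}{2}+E(p)-\EE_0,\qquad \dd x\,\dd p=\frac{\dd y\,\dd w}{2\vF}.
\]
At $p^0$ one has $\dd E=\uu_1'(k_0)\,\dd P$. Hence $\partial_{y_\pm}X(0,0)=\alpha_\pm\neq0$, and $X(0,\cdot)$ has a critical point at $w=0$, with Hessian
\[
Q(w)=\sum_rh_r\,|w^{(r)}|^2.
\]
Differentiating $\uu_r'\circ t_r=\uu_1'$ gives $\sigma=\sum_rn_r/h_r$. A vector $w$ in the kernel of $Q|_H$ satisfies $h_rw_a^{(r)}=c\,\zeta_r$ for some constant $c$, so that $0=P(w)=c\,\sigma$ and $w=0$. Thus $Q|_H$ is non-degenerate.

The Morse lemma gives a local diffeomorphism $w\mapsto\xi$ of $H$, tangent to the identity, with $X(0,w)=\frac12Q(\xi)$. Put
\[
s_\ups=\frac{y_\ups}{\alpha_\ups}\int_0^1(\partial_{y_\ups}X)(ty,w)\,\dd t.
\]
The ratio $s_\ups/y_\ups$ is smooth and equals $1$ at the origin. So $(y,w)\mapsto(s,\xi)$ is a local change of coordinates, tangent to the identity, and
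\begin{equation}\label{eq:normal}
x=\Phi(s,\xi):=\alpha_+s_++\alpha_-s_-+\tfrac12Q(\xi).
\end{equation}
From now on $\chi$ is taken even in $\xi$. Write $\Omega=(0,\infty)^2\times H$ and $s^{\gamma-1}=s_+^{\gamma_+-1}s_-^{\gamma_--1}$. By Fubini's theorem, $\II_\chi\in L^1(\R)$ and
\begin{equation}\label{eq:FT}
\widehat{\II}_\chi(\la):=\int_\R\ee^{-\ii\la x}\,\II_\chi(x)\,\dd x=\int_\Omega\ee^{-\ii\la\Phi}\,\mathcal A\;\dd s\,\dd\xi,\qquad \mathcal A=\chi\,\mathcal B\,s^{\Delta-1},
\end{equation}
where $\mathcal B$ is the bounded function
\[
\mathcal B=\frac{\GG(p,y_+,y_-)\,V(w)}{2\vF}\;\Big|\det\frac{\partial(y,w)}{\partial(s,\xi)}\Big|\;\prod_{\ups=\pm}\Big(\frac{y_\ups}{s_\ups}\Big)^{\Delta_\ups-1}.
\]

\step{Expansion of the amplitude}

Choose orthonormal coordinates $\xi_j$ on $H$ in which $Q=\sum_jc_j\xi_j^2$, and set
\[
\rho=s_++s_-+\tfrac12|\xi|^2.
\]
Write $f=\OO^*(\omega)$ if $f$, and the result of applying to $f$ any product of the operators $s_\pm\partial_{s_\pm}$ and $\xi_j\partial_{\xi_j}$, is $\OO(\omega)$. Such estimates can be multiplied. Locally, a smooth multiple of a monomial of degree $i$ in $s$ and $j$ in $\xi$ is $\OO^*(\rho^{i+j/2})$. Put
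\[
A=\frac{\delta_+\delta_-\,\GG^{(1)}(p^0)}{2\vF},\qquad m=\sum_rn_r(n_r-1),\qquad \epsilon=\tfrac14\min(\tau,\delta_+,\delta_-).
\]
The polynomial $V$ is homogeneous of the even degree $m$. Take $\supp\chi$ so small that $\rho\leq\frac12$ and $|\Delta_\pm-\delta_\pm|\leq\epsilon/2$ on it. The next two expansions hold on $\Omega\cap\supp\chi$.

If $D$ is one of the above operators, then $(Dy_\ups)/y_\ups$ is smooth. By the chain rule and Definition \ref{def:class}, the last three terms of \eqref{eq:class} are therefore $\OO^*(\rho^{1-\tau})$. So $\mathcal B=\big(g+\OO^*(\rho^{1-\tau})\big)V(w)$, with $g$ smooth and $g(0)=A$. As $w=\xi+\OO(|\xi|^2)$ depends on $\xi$ only, Taylor's formula gives
\begin{equation}\label{eq:exp1}
\mathcal B=A\,V(\xi)+W(\xi)+\OO^*\big(\rho^{m/2+1-\tau}\big),
\end{equation}
where $W$ is a homogeneous polynomial of the odd degree $m+1$.

Next, $s^{\Delta-\delta}=\ee^{\Theta}$ with $\Theta=\sum_\ups(\Delta_\ups-\delta_\ups)\ln s_\ups$. Let $\Lambda=\sum_\ups l_\ups(\xi)\ln s_\ups$, where the linear form $l_\ups$ is the $\xi$-differential of $\Delta_\ups$ at the origin. Then $\Theta$ and $\Lambda$ are $\OO^*(\rho^{1/2}|\ln(s_+s_-)|)$, and their difference is $\OO^*(\rho\,|\ln(s_+s_-)|)$. For $0\leq t\leq1$ one has $\ee^{t\Theta}\leq(s_+s_-)^{-\epsilon/2}$, and each operator $D$ applied to $\ee^{t\Theta}$ costs at most one logarithm. Hence
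\begin{equation}\label{eq:exp2}
s^{\Delta-\delta}=1+\Theta+\Theta^2\int_0^1(1-t)\,\ee^{t\Theta}\,\dd t=1+\Lambda+\OO^*\big(\rho\,(s_+s_-)^{-\epsilon}\big).
\end{equation}

Multiply \eqref{eq:exp1} by \eqref{eq:exp2}. Each term other than $AV+W+AV\Lambda$ is $\OO^*(\rho^{m/2}\omega)$, where $\omega$ is one of
\[
\rho^{1-\tau},\qquad \rho\,(s_+s_-)^{-\epsilon},\qquad \rho^{3/2-\tau}(s_+s_-)^{-\epsilon}.
\]
All three are at most $\rho^{1-\tau+2\epsilon}(s_+s_-)^{-\epsilon}$, because $s_+s_-\leq\rho^2$ and $2\epsilon\leq\min(\tau,\frac12)$. Moreover $\chi=\ee^{-\rho}+\OO^*(\rho\,\ee^{-2\rho/3})$ on $\Omega$. Therefore, on the whole of $\Omega$,
\begin{equation}\label{eq:amp}
\mathcal A=A\,s^{\delta-1}V(\xi)\,\ee^{-\rho}\;+\;\chi\,s^{\delta-1}\big(W+AV\Lambda\big)\;+\;\OO^*\big(s^{\delta-\epsilon-1}\rho^{m/2+1-\tau+2\epsilon}\,\ee^{-\rho/2}\big).
\end{equation}

\step{The Fourier transform}

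Put $\mu=\vth+1-\tau$, and note that $\mu>\vth>-1$. Call a $C^1$ function $f$ on $\R$ \emph{negligible} if
\begin{equation}\label{eq:negl}
f(\la)=\OO\big(|\la|^{-\mu-1}\big)\quad\text{and}\quad f'(\la)=\OO\big(|\la|^{-\mu-2}\big)\qquad\text{as }\la\to\pm\infty.
\end{equation}
Insert \eqref{eq:amp} into \eqref{eq:FT}. The second term is integrable and odd in $\xi$, while $\Phi$ is even in $\xi$, so it contributes zero. By Lemma \ref{lem:osc} the contribution of the third term is negligible, since
\[
(\delta_++\delta_--2\epsilon)+\Big(\frac m2+1-\tau+2\epsilon\Big)+\frac{N-1}2=\mu+1.
\]

The first term factorises. Its $\xi$-integral is given by the formula, valid for $\operatorname{Re}b_r>0$ with principal branches,
\begin{equation}\label{eq:gauss}
Z(b):=\int_H\ee^{-\frac12\sum_rb_r|\xi^{(r)}|^2}V(\xi)\,\dd\xi=\frac{(2\pi)^{(N-1)/2}}{\Sigma^{1/2}}\prod_r\frac{G(2+n_r)}{b_r^{n_r^2/2}},\qquad \Sigma=\sum_r\frac{n_r}{b_r}.
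\end{equation}
Indeed, by analyticity one may assume that $b_r>0$. Choose $e_a^{(r)}=\zeta_r/(b_r\Sigma)$. For $p=\beta e+\xi$ one has $V(p)=V(\xi)$ and $\sum_rb_r|p^{(r)}|^2=\beta^2/\Sigma+\sum_rb_r|\xi^{(r)}|^2$. So $(2\pi\Sigma)^{1/2}Z(b)$ is the same integral taken over $\R^N$, which is a product of Gaudin--Mehta integrals \eqref{eq:mehta}.

Up to a negligible function, $\widehat{\II}_\chi(\la)$ thus equals
\begin{equation}\label{eq:lead}
A\prod_{\ups=\pm}\frac{\Gamma(\delta_\ups)}{(1+\ii\la\alpha_\ups)^{\delta_\ups}}\cdot Z(1+\ii\la h_1,\dots,1+\ii\la h_\ell)
=\mathcal C\,(\ii\la)^{-\nu_+}(-\ii\la)^{-\nu_-}\big(1+\OO(1/\la)\big).
\end{equation}
The right-hand side comes from $\Sigma\sim\sigma/(\ii\la)$ and from sorting the factors by the signs of $\alpha_\ups$, $h_r$ and $\sigma$. This produces exactly \eqref{eq:C} and \eqref{eq:nu}. Observe that $\nu_++\nu_-=\vth+1$.

\step{Return to the variable $x$}

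Let $\mathcal S(x)$ be the first term on the right of \eqref{eq:main}. By the reflection formula for $\Gamma$, the Fourier transform of $\mathcal S(x)\,\ee^{-|x|}$ is
\begin{equation}\label{eq:model}
\mathcal C\,\frac{\sin(\pi\nu_+)(1+\ii\la)^{-\vth-1}+\sin(\pi\nu_-)(1-\ii\la)^{-\vth-1}}{\sin\pi(\nu_++\nu_-)}
=\mathcal C\,(\ii\la)^{-\nu_+}(-\ii\la)^{-\nu_-}\big(1+\OO(1/\la)\big),
\end{equation}
because $\sin(\pi\nu_+)\,\ee^{\mp\ii\pi\nu_-}+\sin(\pi\nu_-)\,\ee^{\pm\ii\pi\nu_+}=\sin\pi(\nu_++\nu_-)$. For each sign of $\la$, the last factors in \eqref{eq:lead} and \eqref{eq:model} are convergent series in $1/\la$, so these expansions may be differentiated.

Consequently $R=\II_\chi-\mathcal S\,\ee^{-|x|}$ is integrable, is continuous away from $0$, and has a negligible Fourier transform. By Lemma \ref{lem:inv}, $R$ is a polynomial up to $\OO(|x|^\mu)$, with an extra logarithm if $\mu\in\N$. Since $\mathcal S\,(1-\ee^{-|x|})=\OO(|x|^{\vth+1})$, this proves \eqref{eq:main}. \qed

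\section{Auxiliary lemmata}\label{sec:lem}

\subsection{A regularity lemma}\label{sec:reg}

\begin{lemma}\label{lem:reg}
Suppose that all points $(x_0,p)$ of $\supp\chi$ are regular. Then $\chi\,\Gt(x,\cdot)\in L^1(K)$ for $x$ near $x_0$. There is a smooth function near $x_0$ which agrees with $\II_\chi$ at every admissible $x$, and at every $x$ if $\Delta_\pm>0$ on $\supp\chi$.
\end{lemma}

\Proof
If $N\geq2$, extend the $\GG^{(j)}$ by zero outside $K$ and the other data smoothly, keeping $\Delta_\pm\geq0$ by extending their square roots. The boundary of $K$ then plays no role. By a partition of unity, one may assume that $\chi$ is supported near one regular point. If some $y_\ups$ is negative there, the integrand vanishes. If $S=\emptyset$ it is smooth; this covers the endpoints when $N=1$.

Otherwise, complete $(z_\ups)_{\ups\in S}$ by further functions $q$ to a system of local coordinates, and integrate over $q$ and $y=(y_\ups)_{\ups\in S}\in(0,1)^S$. The domain no longer depends on $x$, and $p$ is a smooth function of $(x,q,y)$. Each $x$-derivative of the integrand costs at most a factor $1+\sum_{\ups\in S}|\ln y_\ups|$. If $\Delta_\pm>0$ on $\supp\chi$, dominated convergence ends the proof.

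\step{Exponents with zeroes}

By \eqref{eq:class}, the integrand is a sum of terms $F(y,y)$ where, for some $T\subset S$,
\[
F(\bar y,y)=g(\bar y)\prod_{\ups\in T}\Delta_\ups(\bar y)\,y_\ups^{\Delta_\ups(\bar y)-1}\prod_{\ups\in S\setminus T}y_\ups^{\Delta_\ups(\bar y)-\tau}.
\]
The variable $\bar y$ records the dependence through $p=p(x,q,\bar y)$, and $x,q$ are left implicit. The factor $g$ may also depend on the $y_\ups$ with $\ups\in S\setminus T$; its derivatives in $(x,\bar y)$ are bounded uniformly. After cutting off the exponents away from $\supp g$, everything is defined for $\bar y\in[0,1]^S$.

Let $B_\ups$ set $\bar y_\ups$ equal to $0$. For $T=\{\ups\}$ write $F=(1-B_\ups)F+B_\ups F$, and for $T=\{+,-\}$ write
\[
F=(1-B_+)(1-B_-)F+B_+F+B_-F-B_+B_-F.
\]
At $\bar y=y$ each factor $1-B_\ups$ gains a factor $y_\ups$. So the first term and its $x$-derivatives are bounded by $\prod_{\ups\in S\setminus T}y_\ups^{-\tau}$ times logarithms, and its integral is smooth. The same holds for $F$ itself if $T=\emptyset$. In each remaining term, $B_\ups$ has frozen the exponents, and the $y_\ups$-integral is exactly
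\begin{equation}\label{eq:mass}
\int_0^1\Delta\,y^{\Delta-1}\,\dd y=\Xi(\Delta).
\end{equation}
What is left is a term of the same type on $\{y_\ups=0\}$, with a smaller $T$ and with the weight $\Xi(\Delta_\ups)\leq1$. Taking $g=1$, induction on $|T|$ and Tonelli's theorem show that all these integrals converge absolutely.

Let now $x$ be admissible. The weight $\Xi(\Delta_\ups)$ on $\{y_\ups=0\}$ equals $1$ almost everywhere where $g\neq0$, so it can be dropped. This settles $|T|=1$. For $T=\{+,-\}$, apply the decomposition once more to the terms left by $B_+F$ and $B_-F$. Besides smooth terms, there remain three integrals of $g$ over $\{y_+=y_-=0\}$. Their total weight is
\[
\Xi(\Delta_-)+\Xi(\Delta_+)-\Xi(\Delta_+)\,\Xi(\Delta_-)=\Xi(\Delta_++\Delta_-),
\]
which can be dropped as well. The result is smooth in $x$. \qed

\medskip
If $\Delta_\pm$ is replaced by $\Delta_\pm+\eta$ with $\eta>0$, all the weights equal $1$, and the unweighted integrals are continuous up to $\eta=0$. The smooth function of the lemma is therefore the limit of the shifted integrals as $\eta\to0^+$, at every $x$. This justifies the remark following Theorem \ref{thm:main}.

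\subsection{An oscillatory estimate}

\begin{lemma}\label{lem:osc}
Let $f=\OO^*(s^{\gamma-1}\rho^\kappa\ee^{-\rho/2})$ on $\Omega$, where $\gamma_\pm>0$ and $\kappa\geq0$. Put $d=\gamma_++\gamma_-+\kappa+\frac{N-1}2$. Then, as $\la\to\pm\infty$, the integral $\int_\Omega\ee^{-\ii\la\Phi}f\,\dd s\,\dd\xi$ is $\OO(|\la|^{-d})$ and its $\la$-derivative is $\OO(|\la|^{-d-1})$.
\end{lemma}

\Proof
The vector field
\[
\mathcal L=\sum_{\ups=\pm}\frac{s_\ups\partial_{s_\ups}}{\alpha_\ups}+\sum_j\frac{\xi_j\partial_{\xi_j}}{2c_j}
\]
has constant divergence and satisfies $\mathcal L\Phi=\rho$. Hence $\ee^{-\ii\la\Phi}=\ii(\la\rho)^{-1}\mathcal L\,\ee^{-\ii\la\Phi}$. Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\psi(|\la|\rho)=\OO^*(1)$ uniformly in $\la$, and $\rho^{-1}=\OO^*(\rho^{-1})$.

Bound the part $\psi(|\la|\rho)f$ by its absolute value. In the part $(1-\psi(|\la|\rho))f$, integrate by parts $n>d$ times, gaining a factor $(|\la|\rho)^{-1}$ each time. There are no boundary terms, since $\mathcal L$ carries the factors $s_\ups$ and $\gamma_\ups>0$. The integral is thus at most a constant times
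\[
\int_\Omega s^{\gamma-1}\rho^\kappa\min\big(1,(|\la|\rho)^{-n}\big)\,\dd s\,\dd\xi
=c\int_0^\infty t^{d-1}\min\big(1,(|\la|t)^{-n}\big)\,\dd t=c'\,|\la|^{-d}.
\]
The first equality holds because the integral of $s^{\gamma-1}\rho^\kappa$ over $\{\rho<t\}$ is proportional to $t^d$, by the scaling $(s,\xi)\mapsto(ts,t^{1/2}\xi)$. Finally, $\partial_\la$ multiplies $f$ by $-\ii\Phi=\OO^*(\rho)$, which raises $\kappa$ by one. \qed

\subsection{An inversion lemma}

\begin{lemma}\label{lem:inv}
Let $\mu>-1$. Let $R\in L^1(\R)$ be continuous away from $0$, with a $C^1$ Fourier transform $\widehat R$ satisfying \eqref{eq:negl}. Then, as $x\to0$, $R(x)$ differs from a polynomial by $\OO(|x|^\mu)$ if $\mu\notin\N$, and by $\OO(|x|^\mu\ln(1/|x|))$ if $\mu\in\N$.
\end{lemma}

\Proof
For $x\neq0$ and $M\geq1$, one integration by parts shows that the improper integral of $\ee^{\ii\la x}\widehat R(\la)$ over $|\la|>M$ exists and is $\OO(|x|^{-1}M^{-\mu-1})$. So the inversion integral converges locally uniformly away from $0$. It converges to $R$ as a distribution, hence pointwise there. Taking $M=1/|x|$ gives
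\[
2\pi R(x)=\int_{|\la|<1/|x|}\ee^{\ii\la x}\,\widehat R(\la)\,\dd\la+\OO(|x|^\mu).
\]
Let $n\geq0$ be the least integer with $n\geq\mu$. Replace $\ee^{\ii\la x}$ by $\sum_{j<n}(\ii\la x)^j/j!$. The error is at most a constant times $|x|^n\int_0^{1/|x|}(1+\la)^{n-\mu-1}\dd\la$, which has the stated size. Since $j<\mu$, each remaining integral extends to the whole line at a cost $\OO(|x|^j|x|^{\mu-j})$. This leaves a polynomial in $x$. \qed

\section{Asymptotics of the one-dimensional $\beta$-like integral}\label{sec:1D}

For $N=1$ the special form of $z_\pm$ is irrelevant, and the argument also yields \cite[Theorem 1.2]{K}. The statement below includes the logarithm, and makes explicit the conditions at the endpoints and the finiteness of $\Gamma(-\vth)$.

\begin{theorem}
Let $K$ be a compact interval and $V=1$. Let $z_\pm$ be smooth real functions on $K$ whose zeroes are simple and interior. Suppose that they have exactly one common zero $p^0$, and that their derivatives $z'_\pm$ at $p^0$ differ. Let $\Delta_\pm\geq0$ be smooth on $K$ and analytic inside, with $\delta_\pm=\Delta_\pm(p^0)>0$. For $\GG$ in the smooth class, the integral \eqref{eq:I} converges absolutely for small $x\neq0$. Put
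\[
\vth=\delta_++\delta_--1,\qquad
\mathcal C=\delta_+\delta_-\,\GG^{(1)}(p^0)\,\Gamma(\delta_+)\Gamma(\delta_-)\,\frac{|z_+'-z_-'|^{\vth}}{|z_+'|^{\delta_-}\,|z_-'|^{\delta_+}}.
\]
{\bf a)} If $z_+'z_-'<0$, then $\II(x)=\Xi(x)\big\{\mathcal C\,|x|^\vth/\Gamma(\vth+1)+\OO(|x|^{\vth+1-\tau})\big\}+\mathfrak r(x)$ with $\mathfrak r$ smooth. If $z_\pm$ have no other zeroes, then $\mathfrak r=0$.

\smallskip\noindent
{\bf b)} If $z_+'z_-'>0$ and $\vth\notin\N$, then \eqref{eq:main} holds, with the same proviso on the logarithm, for $\nu_\pm=\delta_{\pm\mathfrak p}$ and $\mathfrak p=-\sgn\big(z_+'(z_+'-z_-')\big)$.
\end{theorem}

\Proof
The interior zeroes of $\Delta_\pm$ are isolated, and those of $y_\pm$ move with $x$. So every small $x\neq0$ is admissible. For small $x$, only $(0,p^0)$ fails to be regular. Near it $(y_+,y_-)$ are coordinates, and \eqref{eq:normal} and \eqref{eq:amp} hold without the variable $\xi$, with
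\[
\alpha_\pm=\frac{\mp z'_\mp}{z_+'-z_-'},\qquad A=\frac{\delta_+\delta_-\,\GG^{(1)}(p^0)}{|z_+'-z_-'|}.
\]
In case b) one has $\alpha_{\mathfrak p}>0>\alpha_{-\mathfrak p}$, and the proof ends as before. In case a) both $\alpha_\pm$ are positive, so
\[
\II_\chi(x)=\frac{\Xi(x)\,x}{\alpha_+\alpha_-}\int_0^1\mathcal A\Big(\frac{tx}{\alpha_+},\frac{(1-t)x}{\alpha_-}\Big)\,\dd t.
\]
Inserting \eqref{eq:amp} and using Euler's $\beta$-integral gives the claim. If there are no other zeroes, then $z_+z_-<0$ away from $p^0$, and $\II_{1-\chi}$ vanishes for small $x$. \qed

\section{Conclusion}

Formula \eqref{eq:lead} accounts for each piece of the edge exponent. In $\vth+1$, the two Fermi boundaries contribute $\delta_+$ and $\delta_-$, each species contributes $n_r^2/2$, and conservation of momentum removes $1/2$. Each piece goes into $\nu_+$ or $\nu_-$ according to the sign of the corresponding coefficient $\alpha_\ups$, $h_r$ or $\sigma$. As in \cite{K}, the result concerns the individual integrals; the convergence of the form factor series is a separate question.

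\appendix

\section{Auxiliary theorems}\label{app:aux}

\begin{theorem}[Morse lemma, in the form given in \cite{Pa}]
Let $f$ be smooth near the origin of a finite-dimensional real vector space, with $f(0)=0$, $\dd f(0)=0$ and a non-degenerate Hessian form $Q$. There is a smooth local diffeomorphism $\phi$ with $\phi(0)=0$, $\dd\phi(0)=\mathrm{id}$ and $f(\phi(\xi))=\frac12Q(\xi)$.
\end{theorem}

\begin{theorem}[Gaudin--Mehta integral, see \cite{FW}]
For $b>0$ and $n\geq1$,
\begin{equation}\label{eq:mehta}
\int_{\R^n}\ee^{-b|p|^2/2}\prod_{i<j}(p_i-p_j)^2\,\dd p=(2\pi)^{n/2}\,G(2+n)\,b^{-n^2/2}.
\end{equation}
\end{theorem}

\section{Necessity of the two amendments}\label{app:ex}

Take $\ell=2$, $n_r=1$, $\zeta_r=-1$, $\vF=1$ and $\uu_r(k)=k^2/2$ on $[-\frac12,\frac12]$. Then $\PP(k)=-2k$, $\EE(k)=-k^2$ and
\[
z_\pm(p)=\EE_0+\tfrac12(p_1^2+p_2^2)\pm(\PP_0+p_1+p_2).
\]
Let $\varphi\geq0$ be smooth, equal to $1$ near $p=0$, and of small support.

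\step{The logarithm}

Let $\PP_0=\EE_0=0$, $\Delta_\pm=\frac18$ and $\tau=\frac34$. This is case b), with $\vth=-\frac14$ and $\vth+1-\tau=0$. Take $\GG^{(2)}=8\varphi$ and the other $\GG^{(j)}$ zero. Then $\mathcal C=0$, so \eqref{eq:main} without the logarithm would make $\II$ bounded near $0$.

Where $y_\pm>0$, the integrand is $\varphi\,y_+^{-5/8}y_-^{-7/8}$. Put $\beta=p_1+p_2$ and $w=p_1-p_2$. At $x=0$, for small $w$ and $|\beta|<w^2/8$, one has $0<y_\pm\leq w^2$. There the integrand is at least $|w|^{-3}$, so its integral diverges. By Fatou's lemma, $\II(x)\to+\infty$ as $x\to0$. The example also shows that integrability in b) may fail at $x=0$.

\step{Admissibility}

Let $\EE_0=\frac12$ and $\PP_0=-\frac12$. This is case a), and $z_+(0)=0$, $z_-(0)=1$. Take $\GG^{(1)}=\varphi$, the other $\GG^{(j)}$ zero, $\Delta_-=1$ and $\Delta_+=f(z_+)^2$, where $f$ is smooth and vanishes exactly on $(-\infty,0]$. The proof of Lemma \ref{lem:reg}, with $S=T=\{+\}$ and the weight from \eqref{eq:mass} retained, gives
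\[
\II(x)=\Xi(-x)\int_{\{z_+=-x\}}\frac{\varphi\,\dd l}{|\nabla z_+|}+\text{a smooth function},
\]
where $\dd l$ is arc length. The line integral is smooth and positive near $x=0$, so $\II$ has a jump there.

\end{document}
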